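\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks, citecolor=red, linkcolor=red]{hyperref}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\Mod{\mathrm{Mod}}
\def\Set{\mathrm{Set}}
\def\Fr{\mathrm{Fr}}
\def\Ho{\mathbf{Ho}}
\def\Ee{\mathcal{E}}
\def\uEe{\underline{\Ee}}
\def\Cc{\mathcal{C}}
\def\uCc{\underline{\Cc}}
\def\Aa{\mathcal{A}}
\def\Pp{\mathcal{P}}
\def\GS{\mathcal{GS}}
\def\bC{\mathbf{C}}
\def\bE{\mathbf{E}}
\def\lrto{\leftrightarrows}
\def\sg{\sigma}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\title[Gabriel-Morita theory and the forgetful functor]{Gabriel-Morita theory and the strength\\ of the forgetful functor}
\author{Claude}
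\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}Let $T$ be a strong monad on a pointed monoidal model category with conservative derived suspension. We show that the canonical adjunction between $T(I)$-modules and $T$-algebras is a Quillen equivalence if and only if the forgetful functor has a weakly invertible strength. We only assume that the two model structures exist and that $T(I)$ is flat. This corrects and extends a theorem of Berger and Ratkovic, whose criterion is the strength of $T$ itself. We give counterexamples to their statement, one of them in $\Gamma$-spaces, and prove versions of it for stable model categories and for monads commuting with geometric realisation. The hypothesis on suspension cannot be removed.\end{abstract}

\maketitle

\section*{Introduction}

Gabriel \cite{Gab} recognised the categories of modules among abelian categories by means of a small projective generator. Berger and Ratkovic \cite{BR} proposed a homotopical counterpart for strong monads $T$ on a monoidal model category $(\Ee,\otimes,I)$. The strength $\sg_{X,Y}:X\otimes T(Y)\to T(X\otimes Y)$ turns $T(I)$ into a monoid and provides a morphism of monads $\lambda:-\otimes T(I)\to T$, the \emph{linear approximation}. The problem is to decide when the adjunction $\lambda_!:\Mod_{T(I)}\lrto\Ee^T:\lambda^*$ is a Quillen equivalence.

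Their answer \cite[Theorem 3.13]{BR} concerns \emph{excisive} model categories, which are pointed, left proper and have a conservative derived suspension. It assumes further that $\Ee$ is tractable and has a standard system of simplices, and that $T$ is excellent and homotopically right exact (these terms are recalled in Section \ref{strengths}). It asserts that $\lambda$ induces a Quillen equivalence exactly when $\sg_{X,Y}$ is a weak equivalence for all cofibrant $X,Y$.

This assertion is false. Theorem \ref{counter} provides counterexamples satisfying all its hypotheses, in pointed simplicial sets localised at integral homology, and in $\Gamma$-spaces with the stable model structure of Bousfield-Friedlander \cite{BF}. The proof in \cite{BR} treats geometric realisation as an ordinary sifted colimit, whereas it is a weighted colimit.

Our main Theorem \ref{main} shows that the right criterion is the strength
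$$X\otimes U_T(A)\longrightarrow U_T(X\otimes A)$$
of the \emph{forgetful functor}: if suspension is conservative, then $\lambda$ induces a Quillen equivalence if and only if this strength is weakly invertible. With this criterion almost all other hypotheses disappear. The category need not be left proper or cofibrantly generated, and needs no system of simplices. The monad need not preserve any colimits, cofibrations or cofibre sequences. We keep only the existence of the two model structures and a flatness condition on $T(I)$, which holds whenever $T(I)$ is cofibrant. Under the hypotheses of \cite{BR}, what is missing from their statement is exactly that $U_T$ should commute with suspension, and this is automatic when $\Ee$ is stable (Corollary \ref{finitary}).

The reason is a property which characterises conservative suspension: a functor preserving suspensions and copowers preserves \emph{all} homotopy colimits (Proposition \ref{key}). We prove it by dualising a lemma of Goodwillie \cite[Lemma 1.9]{Good} in the form given by Rezk \cite{Rezk}; for a stable target compare Lurie \cite[Proposition 1.4.2.13]{HA}. It also yields a Gabriel theorem for arbitrary $\Ee$-model categories (Corollary \ref{gabriel}). The closest recognition theorems assume stability and compactness, as in Schwede-Shipley \cite{SS03} and Guillou-May \cite{GM}, or preservation of simplicial colimits, as in Lurie \cite[Section 4.7.3]{HA}, or preservation of all free cell attachments, as in \cite[Theorem 3.7]{BR}. Theorem \ref{sharp} shows that our main theorem fails without the hypothesis on suspension.

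We also examine monads which do commute with geometric realisation. For these the strength of $T$ is a correct criterion, even if $\Ee$ is neither excisive nor pointed, provided realisation computes the relevant homotopy colimits (Theorem \ref{realisation}). This part follows a familiar line of argument, cf. May \cite{May}, Lack \cite{Lack}, Johnson-Noel \cite{JN} and Kong-May-Zou \cite{KMZ}. It covers the theorem of Schwede \cite{Sch01} which motivated \cite{BR}. On the negative side, the nearest precedent we know is Shulman's finitary $2$-monad with a non-strictifiable pseudoalgebra \cite{Shul}, whose construction is unrelated to ours.

The text has four sections.\vspace{1ex}

Section \ref{strengths} defines weakly invertible strengths and recalls the comparison lemma of homotopical monadicity.

Section \ref{suspension} characterises conservative suspension by automatic cocontinuity.

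Section \ref{recognition} proves the main theorem and its corollaries, and then treats monads commuting with geometric realisation.

Section \ref{examples} constructs the counterexamples.\vspace{1ex}

{\bf Terminology.} For model categories we follow Hovey \cite{Hov} and Hirschhorn \cite{Hi}. They are bicomplete and have functorial cofibrant and fibrant replacements, written $X_c\to X$ and $X\to X_f$. A \emph{cell extension} is a cofibration between cofibrant objects. Throughout, $(\Ee,\otimes,I)$ is a symmetric monoidal model category with cofibrant unit, and ``strong'' is synonymous with ``$\Ee$-enriched''. All references to \cite{BR} are to the version dated October 20, 2017.

\section{Weakly invertible strengths}\label{strengths}

This section fixes the two notions of weak invertibility which we shall compare, one for monads and one for right Quillen functors. It also collects the facts on derived functors used later.

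\subsection{Linear approximation}
A monad $T$ on $\Ee$ is \emph{admissible} if $\Ee^T$ is a model category whose fibrations and weak equivalences are created by the forgetful functor $U_T$. We write $F_T$ for the free functor. If $T$ is also strong, then $\Ee^T$ is an $\Ee$-model category: it has tensors by \cite[Corollary 1.5]{BR}, and the pushout-product axiom can be checked on cotensors, which $U_T$ creates.

For a monoid $R$ we write $V:\Mod_R\to\Ee$ for the forgetful functor of right $R$-modules. The linear approximation of a strong monad $T$ has components $\lambda_X=\sg_{X,I}$, cf. \cite[Proposition 1.8]{BR}. If $T$ and $-\otimes T(I)$ are admissible, then $(\lambda_!,\lambda^*)$ is a strong Quillen adjunction with $V\lambda^*=U_T$. Its unit at the free module $X\otimes T(I)$ is $\lambda_X$.

\begin{defn}A strong monad $T$ is \emph{weakly linear} if $\lambda_X:X\otimes T(I)\to T(X)$ is a weak equivalence for each cofibrant $X$.\end{defn}

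We have $\sg_{X,Y}\circ(X\otimes\lambda_Y)=\lambda_{X\otimes Y}$. Hence a monad preserving cofibrant objects is weakly linear if and only if $\sg_{X,Y}$ is a weak equivalence for all cofibrant $X,Y$.

The following notions from \cite[Section 3]{BR} serve only for comparison. The category $\Ee$ is \emph{tractable} if it is cofibrantly generated with cell extensions as generating cofibrations. A strong monad is \emph{excellent} if it is admissible, preserves filtered colimits and reflexive coequalisers, and its unit is a cofibration at cofibrant objects. A \emph{free cell extension} is a cobase-change, with cofibrant domain, of the image under $F_T$ of a cell extension. A monad on a pointed $\Ee$ is \emph{homotopically right exact} if it preserves the null-object and cell extensions, the map $T(Y)/T(X)\to T(Y/X)$ is a weak equivalence for each cell extension $X\to Y$, and $U_T$ takes free cell extensions to cell extensions.

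\begin{defn}\label{derivedstrength}Let $\Cc$ be an $\Ee$-model category. A strong right Quillen functor $U:\Cc\to\Ee$ has \emph{weakly invertible strength} if the composite
$$X\otimes U(A)_c\to X\otimes U(A)\to U(X\otimes A)\to U((X\otimes A)_f)$$
is a weak equivalence for all cofibrant $X$ in $\Ee$ and all cofibrant-fibrant $A$ in $\Cc$.

A monoid $R$ is \emph{flat} if $-\otimes R$ is admissible and $V:\Mod_R\to\Ee$ has weakly invertible strength.\end{defn}

If $U$ preserves weak equivalences, as $U_T$ and $V$ do, one can omit the fibrant replacement and let $A$ be any cofibrant object. One can omit the cofibrant replacement if $U$ preserves cofibrant objects, or if tensoring with cofibrant objects preserves weak equivalences in $\Ee$.

\begin{rem}\label{flat}Suppose that $-\otimes R$ is admissible. The strength of $V$ is an isomorphism, so $R$ is flat whenever tensoring with cofibrant objects preserves weak equivalences. It is also flat whenever it is cofibrant in $\Ee$. Indeed, the right adjoint $\uEe(R,-)$ of $V$ then preserves fibrations and acyclic fibrations, so that $V$ is a left Quillen functor. Finally, admissibility itself holds if $\Ee$ is cofibrantly generated and $I\to R$ is a cofibration, cf. \cite[Lemma 3.6]{BR}.\end{rem}

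\subsection{Derived functors}
We write $\Cc_\infty$ for the $\infty$-category obtained from a model category $\Cc$ by inverting the weak equivalences, and $U_\infty$ for the derived functor of a Quillen functor $U$. We use three standard facts.

\begin{enumerate}
\item[(D1)]The $\infty$-category $\Cc_\infty$ has small limits and colimits. Diagrams in $\Cc_\infty$ indexed by a small category can be rectified to diagrams in $\Cc$, and their colimits are the homotopy colimits. A Quillen adjunction induces an adjunction of $\infty$-categories, which is an equivalence exactly for Quillen equivalences \cite[Chapter 7]{Cis}.
\item[(D2)]A functor between cocomplete $\infty$-categories which preserves pushouts and small coproducts preserves small colimits \cite[Proposition 4.4.2.7]{HTT}.
\item[(D3)]Let a right adjoint functor between cocomplete $\infty$-categories be conservative and preserve colimits of simplicial objects. Then each object of its domain is the colimit of a simplicial object with terms in the essential image of the left adjoint \cite[Proposition 4.7.3.14]{HA}.
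\end{enumerate}

\begin{lem}[cf. Lurie \cite{HA}, Corollary 4.7.3.16]\label{comparison}Let $-\otimes R$ be admissible and let $L:\Mod_R\lrto\Cc:G$ be a Quillen adjunction. Suppose that $G_\infty$ is conservative and that $V_\infty$ and $(VG)_\infty$ preserve colimits of simplicial objects. If the derived unit is invertible at $X\otimes R$ for each cofibrant $X$, then $(L,G)$ is a Quillen equivalence.\end{lem}

\begin{proof}As $V_\infty$ is conservative, $G_\infty$ preserves colimits of simplicial objects. The modules at which the derived unit is invertible are therefore closed under such colimits. By (D3) they exhaust $(\Mod_R)_\infty$. An adjunction with invertible unit and conservative right adjoint is an equivalence.\end{proof}

\section{Conservative suspension and cocontinuity}\label{suspension}

Suspensions and copowers are the two simplest kinds of colimits which can be expressed as tensors. We show here that they control all colimits precisely when suspension is conservative in the target.

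\begin{defn}A functor $U$ between pointed cocomplete $\infty$-categories \emph{preserves suspensions} if it preserves the null-object and each comparison map $\Sigma U(A)\to U(\Sigma A)$ is invertible. It \emph{preserves copowers} if $\bigvee_JU(A)\to U(\bigvee_JA)$ is invertible for each object $A$ and each set $J$.\end{defn}

\begin{prop}\label{key}For a pointed cocomplete $\infty$-category $\bE$ the following conditions are equivalent, where $\bC$ ranges over all pointed cocomplete $\infty$-categories:
\begin{itemize}
\item[(a)]the suspension functor of $\bE$ is conservative;
\item[(b)]each functor $U:\bC\to\bE$ which preserves suspensions preserves pushouts;
\item[(c)]each functor $U:\bC\to\bE$ which preserves suspensions and copowers preserves all small colimits.
\end{itemize}\end{prop}

\begin{proof}(a)$\implies$(b). The argument is dual to that of \cite{Rezk}. We index squares by the poset $\Pp$ of subsets of $\{1,2\}$. For a square $Y$ in a pointed cocomplete $\infty$-category, let $c(Y)$ be the cofibre of $Y_{1}\vee Y_{2}\to Y_{12}$. If $Y$ is a pushout, this map is a cobase-change of the fold map $Y_\emptyset\vee Y_\emptyset\to Y_\emptyset$. Hence $c$ inverts each map of pushout squares which is invertible at $\emptyset$. Comparing with the suspension square, we get $c(Y)\simeq\Sigma Y_\emptyset$ for pushouts $Y$.

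Let $X$ be a pushout square in $\bC$, regarded as an object of $\bC^\Pp$. For $J\in\Pp$ define an object $X^J$ of $\bC^\Pp$ by $(X^J)_S=X_{S\cup J}$. Then $J\mapsto X^J$ is a pushout square $X^\bullet$ in $\bC^\Pp$. Indeed, its value at $S=\emptyset$ is $X$, and its value at any other $S$ has two parallel identity edges. We thus obtain maps of squares in $\bC^\Pp$
$$\begin{pmatrix}X&X\\X&X\end{pmatrix}\longrightarrow\begin{pmatrix}X&X^{1}\\X^{2}&X^{12}\end{pmatrix}\longrightarrow\begin{pmatrix}X&0\\0&\Sigma X\end{pmatrix}$$
which are the identity at the initial vertex.

Apply $U$. The outer two squares remain pushouts because $U$ preserves suspensions, so $c$ inverts the composite map. Therefore $\Sigma U(X)$ is a retract of $c(U(X^\bullet))$ in $\bE^\Pp$. Now $c(U(X^\bullet))$ is the cofibre of $U(X^1)\vee U(X^2)\to U(X^{12})$. For $J\neq\emptyset$ the square $U(X^J)$ has two parallel identity edges and is a pushout in $\bE$. Pushout squares are closed under colimits and retracts in $\bE^\Pp$, so $\Sigma U(X)$ is a pushout. Since $\Sigma$ preserves pushouts and is conservative, $U(X)$ is a pushout.

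(b)$\implies$(c). Let $(A_j)_{j\in J}$ be a family in $\bC$ with coproduct $A$. Because $\bC$ is pointed, the family is a retract of the constant family with value $A$. Hence $\bigvee_jU(A_j)\to U(\bigvee_jA_j)$ is a retract of the invertible map $\bigvee_JU(A)\to U(\bigvee_JA)$. So $U$ preserves coproducts, and we conclude by (D2).

(c)$\implies$(a). Let $f:X\to Y$ be a map in $\bE$ such that $\Sigma f$ is invertible. Recall that $\bE$ is tensored over pointed spaces. Let $\bC$ be the $\infty$-category of maps $k:K\to K'$ of pointed spaces, and let $\Psi(k)\subset K$ be the preimage of the base component of $K'$. Define $U(k)$ as the pushout of
$$K\otimes X\longleftarrow\Psi(k)\otimes X\longrightarrow\Psi(k)\otimes Y.$$
The functor $\Psi$ preserves wedges, and hence so does $U$. The natural map $K\otimes X\to U(k)$ becomes invertible after suspension. It is invertible when $k$ is a suspension, since then $\Psi(k)=K$ is a suspension. As $k\mapsto K\otimes X$ preserves suspensions, so does $U$.

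By (c), the functor $U$ preserves the cofibre sequence $(*\to S^0)\to(S^0=S^0)\to(S^0\to *)$. Its image is $0\to X\xrightarrow{f}Y$, so $f$ is invertible.\end{proof}

If $\Ee$ is pointed then so is each $\Ee$-model category: tensoring the terminal object with $I\to*$ gives a map from the terminal to the initial object.

\begin{cor}\label{cocontinuous}Let $\Ee$ be pointed and let $U:\Cc\to\Ee$ have weakly invertible strength. Then $U_\infty$ preserves suspensions and copowers. If the derived suspension of $\Ee$ is conservative, then $U_\infty$ preserves all small colimits.\end{cor}

\begin{proof}Let $A$ be cofibrant-fibrant. The functor $(-\otimes A)_\infty:\Ee_\infty\to\Cc_\infty$ preserves colimits, so it takes the suspension square and the copower diagrams of $I$ to those of $A$. By Definition \ref{derivedstrength}, its composite with $U_\infty$ is equivalent to $(-\otimes U(A)_c)_\infty$, which preserves colimits as well. This proves the first claim. The second follows from Proposition \ref{key}.\end{proof}

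\section{Recognition of module categories}\label{recognition}

We first prove a recognition theorem for strong Quillen adjunctions, and specialise it to monads and to generators. We then drop all assumptions on suspension and consider monads which commute with geometric realisation.

\subsection{The strength of the forgetful functor}

\begin{prop}\label{general}Let $\Ee$ be pointed with conservative derived suspension, let $R$ be a flat monoid, and let $L:\Mod_R\lrto\Cc:G$ be a strong Quillen adjunction of $\Ee$-model categories. Put $U=VG$. Assume that $G_\infty$ is conservative and that the derived unit is invertible at $R$. The following conditions are equivalent:
\begin{itemize}
\item[(a)]$(L,G)$ is a Quillen equivalence;
\item[(b)]$U$ has weakly invertible strength;
\item[(c)]the derived unit is invertible at $X\otimes R$ for each cofibrant $X$, and $U_\infty$ preserves suspensions and copowers.
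\end{itemize}\end{prop}

\begin{proof}Let $X$ be a cofibrant object, $M$ a cofibrant module, and $A=(LM)_f$. Strong naturality of the unit gives a commutative square
$$\xymatrix@C=1.5cm{X\otimes V(M)_c\ar[r]^\sim\ar[d]&V(X\otimes M)\ar[d]\\X\otimes U(A)_c\ar[r]&U((X\otimes A)_f)}$$
whose top map is a weak equivalence by flatness. The left map is induced by the derived unit at $M$. The right map is the derived unit at $X\otimes M$, because $L(X\otimes M)\cong X\otimes LM\to(X\otimes A)_f$ is a fibrant replacement.

If (a) holds, both vertical maps are weak equivalences. Each cofibrant-fibrant object of $\Cc$ is weakly equivalent to one of the form $(LM)_f$, so (b) follows.

If (b) holds, the square for $M=R$ gives the first half of (c), and Corollary \ref{cocontinuous} gives the second half.

If (c) holds, then $U_\infty$ preserves colimits by Proposition \ref{key}. So does $V_\infty$, by flatness and Corollary \ref{cocontinuous}. Lemma \ref{comparison} yields (a).\end{proof}

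\begin{thm}\label{main}Let $\Ee$ be a pointed monoidal model category with cofibrant unit and conservative derived suspension. Let $T$ be an admissible strong monad on $\Ee$ such that $T(I)$ is flat. The following conditions are equivalent:
\begin{itemize}
\item[(a)]$\lambda_!:\Mod_{T(I)}\lrto\Ee^T:\lambda^*$ is a Quillen equivalence;
\item[(b)]the forgetful functor $U_T$ has weakly invertible strength;
\item[(c)]$T$ is weakly linear, and $(U_T)_\infty$ preserves suspensions and copowers.
\end{itemize}\end{thm}

\begin{proof}The functor $\lambda^*$ preserves and reflects weak equivalences. So $\lambda^*_\infty$ is conservative, and for cofibrant $X$ the derived unit at $X\otimes T(I)$ is $\lambda_X$. As $\lambda_I$ is invertible, Proposition \ref{general} applies.\end{proof}

Flatness cannot be omitted: for $T=-\otimes R$, condition (a) always holds, while (b) is the flatness of $R$. For finitary monads the copowers in (c) take care of themselves.

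\begin{cor}\label{finitary}In Theorem \ref{main}, assume moreover that $T$ preserves filtered colimits. Assume also that $U_T$ preserves cell extensions, or that the weak equivalences of $\Ee$ are closed under filtered colimits.

Then $\lambda$ induces a Quillen equivalence if and only if $T$ is weakly linear and $(U_T)_\infty$ preserves suspensions. If $\Ee$ is stable, the second condition always holds.\end{cor}

\begin{proof}Suppose that $(U_T)_\infty$ preserves suspensions. By Proposition \ref{key} it preserves pushouts, hence finite coproducts. For a cofibrant algebra $A$ and an ordinal $\beta$ consider
$$\textstyle\gamma_\beta:\bigvee_\beta U_T(A)_c\to U_T(\bigvee_\beta A).$$
We show by induction that $\gamma_\beta$ is a weak equivalence. For $\beta=0$ both sides are null. The successor step is the preservation of binary coproducts. At a limit ordinal, $\gamma_\beta$ is the colimit of the preceding maps. Under the second alternative this suffices. Under the first, both colimits are taken over continuous chains of cell extensions, so they are homotopy colimits. Thus $(U_T)_\infty$ preserves copowers, and the first claim follows from Theorem \ref{main}.

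If $\Ee$ is stable, $\Sigma I$ is invertible in $\Ho(\Ee)$. The suspension of $\Ho(\Ee^T)$ is the derived tensor with $\Sigma I$, so $\Ee^T$ is stable too. A right adjoint between stable $\infty$-categories preserves finite colimits.\end{proof}

\begin{rem}The hypotheses of \cite[Theorem 3.13]{BR} imply those of Corollary \ref{finitary}. Indeed, $T(I)$ is flat by Remark \ref{flat}. By tractability each cell extension of algebras is a retract of a transfinite composite of free cell extensions, so $U_T$ preserves cell extensions. That theorem therefore becomes correct once its criterion is supplemented by the condition that $\Sigma U_T(A)\to U_T(\Sigma A)$ be a weak equivalence for cofibrant algebras $A$.\end{rem}

In the next statement a single condition replaces both the projectivity and the smallness of Gabriel's generator.

\begin{cor}\label{gabriel}Let $\Ee$ be pointed with conservative derived suspension. Let $P$ be a cofibrant-fibrant object of an $\Ee$-model category $\Cc$ such that $R=\uCc(P,P)$ is flat. Then $-\otimes_RP:\Mod_R\lrto\Cc:\uCc(P,-)$ is a Quillen equivalence if and only if $\uCc(P,-):\Cc\to\Ee$ reflects weak equivalences between fibrant objects and has weakly invertible strength.\end{cor}

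\begin{proof}The adjunction is a strong Quillen adjunction because $P$ is cofibrant. Its derived unit at $R$ is the identity because $P$ is fibrant. The first condition says that the derived right adjoint is conservative, which is necessary for a Quillen equivalence. Now apply Proposition \ref{general}.\end{proof}

\subsection{Monads commuting with geometric realisation}
Here $\Ee$ need not be pointed. Fix a Reedy cofibrant cosimplicial object $\delta$ with a degreewise weak equivalence to the constant object $I$. Such an object always exists, and a standard system of simplices in the sense of \cite{BR} is an example. In any $\Ee$-model category, the realisation $|X|=\int^n\delta^n\otimes X_n$ is a left Quillen functor for the Reedy model structure, with right adjoint $Y\mapsto Y^\delta$.

A strong monad \emph{commutes with realisation} if the map $|T(X)|\to T(|X|)$ induced by its strength is invertible for all simplicial objects $X$. We call $X$ \emph{well realised} if a Reedy cofibrant replacement induces a weak equivalence $|X_c|\to|X|$.

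\begin{thm}\label{realisation}Let $T$ be a strong monad which commutes with realisation, such that $T$ and $-\otimes T(I)$ are admissible. Assume that $U_T$ and $V$ take Reedy cofibrant simplicial objects to well realised ones. Then $\lambda$ induces a Quillen equivalence if and only if $T$ is weakly linear.\end{thm}

\begin{proof}Weak linearity is necessary because $\lambda_X$ is a derived unit. For the converse it suffices, by Lemma \ref{comparison}, to show that $(U_T)_\infty$ and $V_\infty$ preserve colimits of simplicial objects.

For fibrant $Y$, the map from the constant object $Y$ to $Y^\delta$ is a degreewise weak equivalence. So the derived functor of realisation is the colimit functor. More precisely, for $X$ Reedy cofibrant and $Y$ fibrant, a map $|X|\to Y$ is a weak equivalence if and only if the zigzag $X\to Y^\delta\leftarrow Y$ represents a colimit cocone.

Let $A$ be a Reedy cofibrant simplicial $T$-algebra and put $Y=|A|_f$. The functor $U_T$ preserves cotensors. It therefore takes the colimit cocone of $A$ to the cocone corresponding to
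$$|U_T(A)_c|\to|U_T(A)|\to U_T(|A|)\to U_T(Y).$$
The first and last maps are weak equivalences. The middle map is invertible because $U_T$ creates the weighted colimits which $T$ preserves. So this cocone is again a colimit. The same argument applies to $V$, since $-\otimes T(I)$ preserves all weighted colimits.\end{proof}

\begin{rem}\label{diagonal}For the usual simplices, realisation is the diagonal in simplicial sets, pointed simplicial sets, simplicial presheaves and $\Gamma$-spaces. There every simplicial object is well realised, and this persists in left Bousfield localisations. In these cases Theorem \ref{realisation} has no cofibrancy hypothesis at all. For a general $\Ee$ we do not claim that its hypothesis on $U_T$ follows from the hypotheses of \cite{BR}.

The monad which a pointed simplicial Lawvere theory induces on $\Gamma$-spaces is defined degreewise, so it commutes with the diagonal. It is weakly linear by Lydakis' theorem on the assembly map \cite{Lyd}. Given the model structures of \cite{Sch99,Sch01}, we recover \cite[Theorem 4.4]{Sch01}. The application made in \cite{BR} is thus unaffected by the examples below.\end{rem}

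\section{Weakly linear monads without Quillen equivalence}\label{examples}

We now construct excellent, homotopically right exact and weakly linear monads whose linear approximation is not a Quillen equivalence. The main ingredient is a strong functor $D$ which has all the required point-set properties and preserves wedges up to weak equivalence, but annihilates suspensions. From $D$ we obtain a functor on modules which is acyclic on free modules but not on all modules. We then adjoin freely an operation defined on this functor.

\subsection{Three model categories}\label{three}
In this section $\Ee$ is one of the following:
\begin{enumerate}
\item[(I)]the category $s\Set_*$, with the monomorphisms as cofibrations and the integral homology isomorphisms as weak equivalences \cite{Bou};
\item[(II)]the category $\GS$ of $\Gamma$-spaces, with the stable model structure of \cite{BF} and the smash product of \cite{Lyd};
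\item[(III)]the left Bousfield localisation of (II) at $S^5\wedge I\to*$, whose weak equivalences are the maps inducing isomorphisms on $\pi_i$ for $i\leq4$.
\end{enumerate}
For $\Gamma$-spaces, $\pi_i$ always denotes stable homotopy groups. Cases (I) and (II) are tractable excisive monoidal model categories with standard system of simplices $\Delta[n]_+\wedge I$, cf. \cite[Sections 2 and 3.5]{BR}. Case (III) is a tractable monoidal model category as well. Indeed, smashing with a cofibrant $\Gamma$-space computes the derived smash product of connective spectra \cite{Lyd}, and so preserves the weak equivalences of (III).

In all three cases, weak equivalences are closed under filtered colimits, and pushouts along monomorphisms are homotopy pushouts. Cofibrations are monomorphisms, and each monomorphism with cofibrant codomain is a cofibration.

For $\Gamma$-spaces the last point follows from the explicit description of cofibrations \cite{BF,Lyd}. Write $n$ for the pointed set $\{0,\dots,n\}$. A map $X\to Y$ is a cofibration if and only if it is injective and $\Sigma_n$ acts freely on the simplices of $Y(n)$ which come neither from $X(n)$ nor from any $Y(m)$ with $m<n$.

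We need a reformulation. For $S\subset\{1,\dots,n\}$ let $p_S:n\to n$ fix $S$ and send everything else to $0$. As $p_Sp_{S'}=p_{S\cap S'}$, each simplex $z$ of $X(n)$ has a \emph{support}, the least $S$ with $p_Sz=z$. A permutation fixing $z$ preserves its support, and $X$ is cofibrant exactly when such a permutation always fixes the support pointwise. Thus $X$ is cofibrant if and only if
\begin{equation}\tag{$*$}\theta z=z\implies p_{\mathrm{Fix}(\theta)}z=z\qquad\text{for all }\theta\in\Sigma_n\text{ and all simplices }z\text{ of }X(n).\end{equation}
This condition is checked in each simplicial degree separately.

\subsection{A functor annihilating suspensions}
For a pointed set $S$, let $\Fr(S)$ be the free group on $S$ modulo the base point, pointed by $1$. We write $s\mapsto[s]$ for the injection $S\to\Fr(S)$. Let $ES$ be the contractible simplicial set with $(ES)_q=S^{q+1}$.

Consider a pointed simplicial set $Y$ and a map of pointed sets $e:B\to\Fr(Y_0)$. Put $\widetilde W=Y\times E(B\times\Fr(Y_0))$. Let a generator $\tau$ of $\ZZ$ act on the $q$-simplices of $\widetilde W$ by
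$$\tau\big(y;(b_i,g_i)_{0\leq i\leq q}\big)=\big(y;(b_i,\,[y_i]\,e(b_i)^{-1}g_i)_{0\leq i\leq q}\big),$$
where $y_i$ is the $i$-th vertex of $y$. This action is simplicial and fixes the base point. Free groups are torsion-free, so a simplex is fixed if $e(b_i)=[y_i]$ for all $i$, and has a free orbit otherwise. Let $W=\widetilde W/\ZZ$ and let $D(Y,e)$ be the reduced mapping cone of the projection $W\to Y$.

\begin{lem}\label{collapse}Suppose that the vertices $y$ with $[y]\in e(B)$ are exactly the vertices of a union $Y'$ of components of $Y$. Then $D(Y,e)$ is connected to $S^2\wedge Y/Y'$ by a natural zigzag of weak homotopy equivalences.\end{lem}

\begin{proof}Primes will denote preimages of $Y'$. For each vertex $y$ of $Y'$ choose $b(y)$ with $e(b(y))=[y]$. Then $y\mapsto(y;(b(y_i),1)_i)$ is a section of $\widetilde W'\to Y'$ with values in the fixed points. Given a simplex $t:[q]\to[1]$ of $\Delta[1]$, replace $(b_i,g_i)$ by $(b(y_i),1)$ for those $i$ with $t(i)=1$. This defines an equivariant deformation of $\widetilde W'$ onto the section. Hence $W'\to Y'$ is a homotopy equivalence. The natural map from $D(Y,e)$ to the mapping cone of $W/W'\to Y/Y'$ is therefore a weak equivalence.

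Put $W_h=(\widetilde W\times E\ZZ)/\ZZ$. Over the complement of $Y'$ the action is free, so $W_h\to W$ is a weak equivalence there. The map $W_h\to Y\times B\ZZ$ is a weak equivalence because $\widetilde W\to Y$ is one. We obtain natural weak equivalences
$$W/W'\longleftarrow W_h/W_h'\longrightarrow B\ZZ_+\wedge Y/Y'$$
over $Y/Y'$. The mapping cone of $B\ZZ_+\to S^0$ is weakly equivalent to $S^2$, which proves the claim.\end{proof}

For a $\Gamma$-space $X$ we put $h(X)=\pi_0(X)\otimes\FF_2$. The Eilenberg-Mac Lane $\Gamma$-space of an abelian group $\pi$ is denoted $H\pi$.

\begin{prop}\label{D}There is a strong functor $D:\Ee\to\Ee$ which preserves the null-object, monomorphisms, filtered colimits, reflexive coequalisers and cofibrant objects, together with natural zigzags of weak equivalences
\begin{itemize}
\item[(a)]$D(X)\simeq S^2\wedge X/X'$ in case {\rm(I)}, where $X'$ is the base component of $X$;
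\item[(b)]$D(X)\simeq S^2\wedge H(h(X))$ in case {\rm(II)}, and hence in case {\rm(III)}.
\end{itemize}
In particular, $D$ preserves weak equivalences, $D(X)\vee D(Z)\to D(X\vee Z)$ is always a weak equivalence, and $D(\Sigma I)$ is acyclic.\end{prop}

\begin{proof}\emph{Construction and homotopy type.} We first define $D_0:\Ee\to s\Set_*$ by $D_0(X)=D(Y,e)$, for data $Y$ and $e:B\to\Fr(Y_0)$ depending functorially on $X$.

In case (I) take $Y=X$, $B=\Fr(X_1)$ and $e(b)=d_0(b)d_1(b)^{-1}$. The image of $e$ consists of the vertices of the identity component of the simplicial group $\Fr(X)$. Since $\pi_0\Fr(X)=\Fr(\pi_0X)$, Lemma \ref{collapse} applies with $Y'=X'$. Setting $D=D_0$ gives (a).

For a $\Gamma$-space $X$ take the simplicial group $Y=\Fr(X(1))$ and
$$B=\Fr\big(Y_0\vee X(1)_1\vee X(2)_0\big).$$
Let $\nabla,q_1,q_2:2\to1$ be the fold map and the two projections. Let $r:B\to Y_0$ be the homomorphism given on the three kinds of generators by
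$$g\mapsto g^2,\qquad u\mapsto[d_0u][d_1u]^{-1},\qquad z\mapsto[\nabla z][q_1z]^{-1}[q_2z]^{-1},$$
and put $e(b)=[r(b)]\in\Fr(Y_0)$. The image of $r$ contains all squares, so it is normal and the quotient is an $\FF_2$-vector space. The abelian group $\pi_0(X)$ is generated by the pointed set of components of $X(1)$, subject to the relations $\nabla z=q_1z+q_2z$, cf. \cite[Lemma 1.2]{Sch99}. So the quotient is $h(X)$, and Lemma \ref{collapse} applies with $Y'$ the kernel of $Y\to h(X)$.

Define $D(X)(n)=D_0(X(n\wedge-))$. The natural map $n\wedge X\to X(n\wedge-)$ is a stable equivalence \cite[Lemma 4.1]{BF}, so the $\Gamma$-set $n\mapsto h(X(n\wedge-))$ is $H(h(X))$. Letting $n$ vary, we get a sequence of $\Gamma$-spaces $Y'\to Y\to H(h(X))$ which is levelwise a short exact sequence of simplicial groups. Evaluation on spheres turns it into a fibre sequence of spectra, hence into a cofibre sequence. Thus $Y/Y'\to H(h(X))$ is a stable equivalence, where $Y/Y'$ still denotes $Y$ with $Y'$ collapsed to a point. This gives (b).

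\emph{Point-set properties.} In each simplicial degree, the mapping cone of $W\to Y$ is a wedge of $Y$ and finitely many copies of $W$. Each set of simplices of $D(X)$ is therefore obtained from sets of simplices of $X$ by wedges, finite products, the functor $\Fr$, and passage to $\ZZ$-orbits. All these operations preserve one-point sets, injections, filtered colimits and reflexive coequalisers.

\emph{Cofibrancy.} Only $\Gamma$-spaces need an argument. If $X$ satisfies $(*)$, so does $n\mapsto X(n\wedge2)$. Wedges and finite products preserve $(*)$. So does $\Fr$, since a permutation which fixes a reduced word fixes each of its letters. Hence $\widetilde W$ satisfies $(*)$. Suppose that a permutation $\theta$ of order $m$ fixes the orbit of a simplex $w$ of $\widetilde W$, say $\theta w=\tau^kw$. Since $\theta$ commutes with $\tau$, we get $w=\tau^{km}w$. The orbit is free or a point, so $\tau^kw=w$ and $\theta w=w$. Thus $W$ satisfies $(*)$, and so does $D(X)$.

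\emph{Strength.} In both cases the functor $X\mapsto Y$ has an evident strength over $s\Set_*$, which we write $(k,y)\mapsto k\cdot y$. A vertex $k_i$ of a pointed simplicial set $K$ defines a map $X\to K\wedge X$. Write $k_{i*}$ for the maps it induces. The formula
$$\big(k,(y;(b_i,g_i)_i)\big)\mapsto\big(k\cdot y;(k_{i*}b_i,k_{i*}g_i)_i\big)$$
defines a unital and associative strength $K\wedge\widetilde W(X)\to\widetilde W(K\wedge X)$. It commutes with $\tau$, because $e$ is natural and the $i$-th vertex of $k\cdot y$ is $k_{i*}y_i$. Hence $D_0$ is strong over $s\Set_*$, which settles case (I).

For $\Gamma$-spaces $Z,X$ we then have maps
$$Z(m)\wedge D_0(X(n\wedge-))\to D_0(Z(m)\wedge X(n\wedge-))\to D_0((Z\wedge X)(m\wedge n\wedge-)),$$
natural in $m$ and $n$. By the universal property of Day convolution they define a map $Z\wedge D(X)\to D(Z\wedge X)$. Its unit and associativity constraints follow from those of $D_0$ and of the smash product.\end{proof}

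\subsection{The monad}
Let $R=\NN_+\wedge I$, so that an $R$-module is an object $M$ of $\Ee$ with an endomorphism $x$. Write $C(M)=M\cup_x(\Delta[1]\wedge M)$ for the mapping cone of $x$, and regard $D(M)$ as a module through $D(x)$. The inclusion $M\to C(M)$ and the strength $\Delta[1]\wedge D(M)\to D(\Delta[1]\wedge M)$ induce a strong natural transformation
$$\alpha_M:C(D(M))\to D(C(M)).$$
Let $N(M)$ be the mapping cone of $\alpha_M$, made into a module by $x=0$.

\begin{lem}\label{N}The strong endofunctor $N$ of $\Mod_R$ preserves the null-object, monomorphisms, weak equivalences, filtered colimits, reflexive coequalisers, and the property of being cofibrant in $\Ee$. Moreover:
\begin{itemize}
\item[(a)]$N(X\wedge R)$ is acyclic for each $X$;
\item[(b)]$N(I,0)$ is not acyclic, where $(I,0)$ denotes $I$ with $x=0$;
\item[(c)]for $\Gamma$-spaces, $\pi_iN(M)=0$ for $i\neq4$, and $\pi_4N(M)$ is naturally isomorphic to the kernel of $x:h(M)\to h(M)$.
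\end{itemize}\end{lem}

\begin{proof}The preservation properties hold for $D$ and for mapping cones.

(a) For $M=X\wedge R$ we have $M\cong X\vee M$, and $x$ is the inclusion of the second summand. The projection onto $X$ induces a weak equivalence $q:C(M)\to X$. The composite $D(q)\alpha_M:C(D(M))\to D(X)$ is a weak equivalence because $D(X)\vee D(M)\to D(X\vee M)$ is one. So $\alpha_M$ is a weak equivalence.

(b) Here $\alpha$ is a map $D(I)\vee\Sigma D(I)\to D(I\vee\Sigma I)$ whose restriction to $D(I)$ is a weak equivalence. Hence $N(I,0)\simeq\Sigma^2D(I)$. This is $S^4$ in case (I) and $S^4\wedge H\FF_2$ in the other two cases.

(c) By Proposition \ref{D}(b), the only homotopy groups of $C(D(M))$ are the cokernel of $x:h(M)\to h(M)$ in degree $2$ and its kernel in degree $3$. The only homotopy group of $D(C(M))$ is $h(C(M))$ in degree $2$. The latter is the same cokernel, and $\pi_2(\alpha_M)$ is invertible. The claim follows from the long exact sequence.\end{proof}

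Let $\Aa$ be the category of modules $A$ equipped with a module map $\nu:N(A)\to A$, subject to no axiom. We call its objects \emph{algebras}. As $N$ is finitary, $\Aa$ is locally presentable. All colimits we need are instances of the following standard construction, cf. Kelly \cite{Kelly}.

Start with module maps $u_0:Z_0\to A_0$ and $v_0:Z_0\to N(A_0)$. Inductively form the pushout
$$\xymatrix@C=1.5cm{Z_n\ar[r]^{v_n}\ar[d]_{u_n}&N(A_n)\ar[d]^{u_{n+1}}\\A_n\ar[r]_{j_n}&A_{n+1}}$$
and put $Z_{n+1}=N(A_n)$ and $v_{n+1}=N(j_n)$. The maps $u_{n+1}$ make the colimit $A_\infty$ of the $A_n$ into an algebra, which we call the \emph{completion} of $(u_0,v_0)$.

\begin{lem}\label{completion}Algebra maps $A_\infty\to(A',\nu')$ correspond bijectively to module maps $f:A_0\to A'$ such that $fu_0=\nu'N(f)v_0$. Moreover:
\begin{itemize}
\item[(a)]if $v_0$ is monic then so is $A_0\to A_\infty$; if in addition $A_0$ is cofibrant in $\Ee$ then so is $A_\infty$;
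\item[(b)]if $u_0$ is monic then so is the structure map of $A_\infty$;
\item[(c)]if $v_0$ is a weak equivalence and one of $u_0,v_0$ is monic, then $A_0\to A_\infty$ is a weak equivalence.
\end{itemize}\end{lem}

\begin{proof}A map $f_n:A_n\to A'$ with $f_nu_n=\nu'N(f_n)v_n$ extends uniquely to $f_{n+1}$ with $f_{n+1}u_{n+1}=\nu'N(f_n)$, and this is the same equation for $n+1$. The universal property follows.

If $v_n$ is monic then so are $j_n$ and $v_{n+1}$. If moreover $A_n$ is cofibrant in $\Ee$, then $v_n$ has cofibrant codomain, so $v_n$ and $j_n$ are cofibrations in $\Ee$. If $u_n$ is monic then so is $u_{n+1}$. Passing to the colimit gives (a) and (b). In (c) all the squares are therefore homotopy pushouts. So if $v_n$ is a weak equivalence, then $j_n$ and $v_{n+1}$ are weak equivalences too.\end{proof}

The free algebra $P(M)$ on a module $M$ is the completion for $A_0=M$ and $Z_0=*$. In this case $A_{n+1}\cong M\vee N(A_n)$, so that
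\begin{equation}\label{free}P(M)\cong M\vee N(P(M)).\end{equation}

\begin{lem}\label{unit}The unit $M\to P(M)$ is a weak equivalence if and only if $N(M)$ is acyclic.\end{lem}

\begin{proof}If $N(M)$ is acyclic, apply Lemma \ref{completion}(c). If the unit is a weak equivalence, then $N(P(M))$ is acyclic by (\ref{free}), and is weakly equivalent to $N(M)$.\end{proof}

The forgetful functor $\Aa\to\Ee$ has the left adjoint $X\mapsto P(X\wedge R)$. It is conservative, and it creates filtered colimits and reflexive coequalisers. By Beck's theorem, $\Aa\simeq\Ee^T$ for the monad
$$T(X)=P(X\wedge R),$$
and $T$ preserves these colimits.

For an object $X$ and an algebra $A$, the module $\uEe(X,A)$ is an algebra whose structure map is adjoint to
$$X\wedge N(\uEe(X,A))\to N(X\wedge\uEe(X,A))\to N(A)\to A.$$
Since $N$ is strong, the isomorphisms $\uEe(I,A)\cong A$ and $\uEe(X\wedge Y,A)\cong\uEe(Y,\uEe(X,A))$ are algebra maps. Thus $\Aa$ is an $\Ee$-category with cotensors preserved by the forgetful functor. It follows that $T$ is a strong monad and that the unit of $P$ is a morphism of strong monads $\phi:-\wedge R\to T$.

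\begin{thm}\label{counter}In each of the cases {\rm(I)}, {\rm(II)}, {\rm(III)}, the monad $T$ is excellent and homotopically right exact, and its strength $\sg_{X,Y}$ is a weak equivalence for all cofibrant $X,Y$. Its linear approximation does not induce a Quillen equivalence.

In particular, cases {\rm(I)} and {\rm(II)} are counterexamples to {\rm\cite[Theorem 3.13]{BR}}.\end{thm}

\begin{proof}Let $X\to Y$ be a cofibration in $\Ee$ and let $F_T(X)\to(A,\nu)$ be an algebra map. Form the pushout of modules $j:A\to A_0=A\cup_{X\wedge R}(Y\wedge R)$. By its universal property, the completion $A_\infty$ of $(j\nu,N(j))$ is the pushout of algebras $A\cup_{F_T(X)}F_T(Y)$. The map $j$ is monic, and is a weak equivalence if $X\to Y$ is. The same holds for $N(j)$ by Lemma \ref{N}, and for $A\to A_\infty$ by Lemma \ref{completion}.

Consequently, transfinite composites of cobase-changes of free maps on acyclic cofibrations are weak equivalences. Since $T$ is finitary, the transfer criterion \cite[Lemma 2.3]{SS00} shows that $T$ is admissible.

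If $A$ is cofibrant in $\Ee$ and has a monic structure map, the same holds for $A_\infty$ by Lemma \ref{completion}(a,b). Both properties hold for the null algebra and pass to unions of chains and to retracts. Hence
\begin{equation}\label{cofibrant}\text{each cofibrant algebra is cofibrant in $\Ee$ and has a monic structure map.}\end{equation}
In particular, $U_T$ takes free cell extensions to monomorphisms between cofibrant objects, that is, to cell extensions. So $T$ preserves cell extensions. For cofibrant $X$ the unit $X\to X\wedge R\to T(X)$ is monic with cofibrant codomain, hence a cofibration. Thus $T$ is excellent.

By Lemmas \ref{N}(a) and \ref{unit}, each $\phi_X:X\wedge R\to T(X)$ is a weak equivalence. Since $-\wedge R$ preserves quotients, $T(Y)/T(X)\to T(Y/X)$ is a weak equivalence for each cell extension $X\to Y$. As $T(*)=*$, the monad is homotopically right exact. For cofibrant $X,Y$, the identity $\sg_{X,Y}\circ(X\wedge\phi_Y)=\phi_{X\wedge Y}$ shows that $\sg_{X,Y}$ is a weak equivalence.

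For $Y=I$ this identity factors $\phi$ as $\lambda\circ(-\wedge\phi_I)$. Here $\phi_I:R\to T(I)$ is a weak equivalence of monoids whose units are cofibrations. By Remark \ref{flat} the two forgetful functors of modules are left Quillen functors, so $\phi_I$ induces a Quillen equivalence by Lemma \ref{comparison}. If $\lambda$ induced a Quillen equivalence, then so would $\phi$. The unit $M\to P(M)$ would then be a weak equivalence for each cofibrant $R$-module $M$. By Lemmas \ref{N}(b) and \ref{unit}, this fails for $M=(I,0)_c$.\end{proof}

In case (III) the derived suspension is not conservative, since it annihilates $S^4\wedge H\FF_2$. All other hypotheses of Theorem \ref{main} are satisfied there.

\begin{thm}\label{sharp}In case {\rm(III)} the forgetful functor $U_T$ has weakly invertible strength. Hence Theorem \ref{main} fails without the hypothesis on suspension, even for excellent and homotopically right exact monads.\end{thm}

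\begin{proof}Let $X$ be a cofibrant $\Gamma$-space and $(A,\nu)$ a cofibrant algebra. By the description of cotensors, the tensor $X\otimes A$ in $\Aa$ is the completion of
$$u_0=X\wedge\nu:X\wedge N(A)\to X\wedge A,\qquad v_0:X\wedge N(A)\to N(X\wedge A),$$
where $v_0$ is the strength of $N$. The strength of $U_T$ is the map $A_0\to A_\infty$. By (\ref{cofibrant}) the map $\nu$ is a cofibration in $\Ee$, so $u_0$ is monic. By Lemma \ref{completion}(c) it remains to show that $v_0$ induces isomorphisms on $\pi_i$ for $i\leq4$.

By Lemma \ref{N}(c) both sides have trivial $\pi_i$ for $i<4$. Since $h(X\wedge A)\cong h(X)\otimes h(A)$, the map $\pi_4(v_0)$ has the form
$$h(X)\otimes\ker\big(x:h(A)\to h(A)\big)\longrightarrow\ker\big(1\otimes x:h(X)\otimes h(A)\to h(X)\otimes h(A)\big).$$
The group $h(X)$ is generated by the classes of maps $\xi:I\to X$. Naturality of $v_0$ with respect to $\xi$ and the unit constraint show that $\pi_4(v_0)$ sends $\xi\otimes a$ to $\xi\otimes a$. So it is the canonical map, which is invertible because $\FF_2$ is a field.\end{proof}

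\begin{rem}By Theorem \ref{realisation} and Remark \ref{diagonal}, the monads of Theorem \ref{counter} do not commute with realisation, although they preserve filtered colimits and reflexive coequalisers. The implication from the latter property to the former is the faulty step; it occurs in the proof of \cite[Theorem 4.10]{BR}. The first version \cite[Theorem 3.7]{BR} does not depend on it.

The statement of \cite[Theorem 3.13]{BR} is true for stable $\Ee$ by Corollary \ref{finitary}. It is also true for additive $\Ee$, such as nonnegatively graded chain complexes. There a strong monad is additive, so an excellent monad preserves all colimits and \cite[Theorem 3.7]{BR} applies. Case (II) shows that a fully faithful derived suspension is not enough.\end{rem}

\end{document}
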